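\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Er}{\operatorname{Err}}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\ve}{\varepsilon}

\title{Sharp oracle inequalities and efficient drift estimation\\
for diffusions observed with an arbitrary time step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the drift of a periodic gradient diffusion in $\mathbb R^d$ observed on $[0,T]$ with time step $\delta\le1$. We construct an adaptive procedure and prove a sharp oracle inequality uniformly in $\delta$. We find the exact asymptotic minimax risk over Sobolev balls of order $k$ for every sampling step, and show that the procedure attains it. The Pinsker constant of a continuous record is attainable if and only if $\delta T^{2/(2k+d)}\to0$. For $d=1$ this criterion also holds when the volatility is unknown.
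\end{abstract}

\section{Introduction}

Consider a diffusion process in $\mathbb R^d$,
\begin{equation}\label{I.1}
dX_t=S(X_t)\,dt+\sigma(X_t)\,dw_t\,,\qquad 0\le t\le T\,,
\end{equation}
of which only the values $y_l=X_{l\delta}$, $0\le l\le n=T/\delta$, are recorded. The drift $S$ is an unknown function to be recovered from these data.

For small $\delta$ the ratios $(y_{l+1}-y_l)/\delta$ approximately follow a heteroscedastic regression model. Its regression function is $S$, and its local noise level depends on $S$ through the invariant density. Drift estimation is one of the motivations of Galtchouk and Pergamenshchikov \cite{GP1}, who proved a sharp oracle inequality for such regressions and used it in \cite{GP2} to attain Pinsker's constant \cite{Pi} adaptively. The passage from \eqref{I.1} to a regression, however, is accurate only for small $\delta$. This leaves two questions. How large can $\delta$ be before efficiency is lost? What is the optimal risk beyond that point?

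For a continuous record of a scalar ergodic diffusion, the exact asymptotic minimax risk was found by Dalalyan and Kutoyants \cite{DK}. Efficient adaptive procedures are given in \cite{Da,GP3}, and pointwise risks in higher dimension are treated in \cite{St}. For discrete data the same kind of constant was obtained in \cite{GP4}, in a high-frequency scheme. The rate results of \cite{Ho,CGR} also require $\delta$ to decrease quickly. For fixed $\delta$ the problem is ill-posed: Gobet, Hoffmann and Reiss \cite{GHR} found the rates in dimension one, and Nickl \cite{Ni} studied the multidimensional case. The effect of $\delta$ on rates is examined in \cite{Ch} for the volatility and in \cite{AG} for the invariant density. To our knowledge, no exact constant is known outside the high-frequency regime, and the largest step compatible with efficiency has not been determined.

In this paper we answer both questions for periodic gradient diffusions in any dimension. We show that the minimax risk is asymptotically that of a Gaussian sequence model whose noise variance at frequency $j\in\mathbb Z^d$ equals
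\begin{equation}\label{I.2}
v_j=\frac{\psi(z_j)}{T}\,,\qquad z_j=\frac{\delta|j|^2}{4}\,,\qquad \psi(z)=\frac{z}{I(z)}\,,
\end{equation}
where
\begin{equation}\label{I.3}
I(z)=e^{-z}\Big(\sinh z+z\int_0^z\frac{\sinh t}{t}\,dt\Big).
\end{equation}
This one formula covers all steps $0<\delta\le1$. It gives Pinsker's constant for $\delta\ll T^{-2/(2k+d)}$, a continuous family of larger constants at this threshold, and a slower rate with an explicit constant above it. A single procedure, which does not use the smoothness of $S$, is efficient in all three regimes. For $d=1$ and unknown volatility we prove that the same threshold is necessary and sufficient for attaining the continuous-time constant.

The grid of Pinsker weights and the use of a penalized oracle inequality follow \cite{GP1}, although we select on a small validation sample. The bridge representation of the transition density is due to Dacunha-Castelle and Florens-Zmirou \cite{DF}, the van Trees method is taken from \cite{GL}, and higher-order differences were proposed by Stanton \cite{Sta}. The new ingredients are the function $I$, a statistic which attains this information without a preliminary estimator, and a bound on the Fisher information which is uniform in $\delta$. Our results assume periodicity, reversibility and $k>1+d/2$. For unknown volatility we do not find the optimal risk beyond the threshold.

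Section 2 describes the procedure and states the oracle inequality. Section 3 contains the efficiency results, and Section 4 the proofs. Section 5 gives numerical values of the information loss. Auxiliary lemmas are collected in the Appendix.

\section{Oracle inequality}

Let $\T=\mathbb R^d/(2\pi\mathbb Z)^d$ carry the Lebesgue measure of total mass one. Functions on $\T$ are identified with periodic functions on $\mathbb R^d$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L_2(\T)$, $\|\cdot\|_s$ for the norm of the Sobolev space $H^s(\T)$, and $e_j(x)=e^{i\langle j,x\rangle}$.

We assume in \eqref{I.1} that
\begin{equation}\label{O.1}
\sigma\equiv1\,,\qquad S=\frac{\nabla\mu}{2\mu}\,,
\end{equation}
where $\mu$ is an unknown positive probability density on $\T$, and that $y_0$ has density $\mu$ on $[0,2\pi)^d$. Then $X$, taken modulo $2\pi$, is stationary and reversible. Put
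$$
f=\mu S=\tfrac12\nabla\mu\,,\qquad \theta_j=(\mu,e_j)\,.
$$
The Fourier coefficients of $f$ are $f_j=ij\theta_j/2$. For an integer $k>1+d/2$, $r>0$ and a fixed $\mu_*\in(0,1)$, define
\begin{equation}\label{O.2}
W^k_r=\Big\{S:\ \mu\ge\mu_*\,,\ \ \sum_j|j|^{2k}|f_j|^2\le r\Big\}.
\end{equation}
As in \cite{DK,Da}, the quadratic risk is weighted by $\mu^2$:
\begin{equation}\label{O.3}
\cR(\wh S,S)=\E_S\|(\wh S-S)\mu\|^2 .
\end{equation}
Throughout, $0<\delta\le1$ and $\ell=\ln T$. The letters $C,c$ denote positive constants which depend only on $d,k,r,\mu_*$.

Set $n_2=[n/\ell]$ and $n_1=n-2n_2$. The observations $y_0,\dots,y_{n_1}$ are used for estimation and the last $n_2$ for selection. Introduce the function
\begin{equation}\label{O.4}
s_z(u)=\frac{e^{iu}-1}{2}+z\int_0^1e^{itu-2zt(1-t)}\,dt
\end{equation}
and, for $j\ne0$, two estimators of $\theta_j$:
\begin{align}
\theta^{(1)}_j&=\frac1{n_1}\sum_{l=0}^{n_1-1}e_{-j}(y_l)\,,\nonumber\\
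\theta^{(2)}_j&=\frac1{n_1I(z_j)}\sum_{l=0}^{n_1-1}e_{-j}(y_l)\,
\ov{s_{z_j}(\langle j,y_{l+1}-y_l\rangle)}\,.\label{O.5}
\end{align}

Let $\cA$ be the set of triples $\alpha=(\beta,N,A)$ in which $\beta$ and $A$ are integers from $[1,\ell]$, and $N$ is an integer power of $1+1/\ell$ from $[\ell^2,T^{1/(d+2)}]$. Thus $\#\cA\le C\ell^4$. For $\alpha\in\cA$ define the weights
\begin{equation}\label{O.6}
\lambda_\alpha(j)=1\quad\mbox{if }|j|\le\ell^2\,,\qquad
\lambda_\alpha(j)=\big(1-(|j|/N)^\beta\big)_+\quad\mbox{if }|j|>\ell^2 .
\end{equation}
Let $\wh\theta_{j,\alpha}=\theta^{(2)}_j$ if $|j|>\ell^2$ and $1/A<z_j<A$, and let $\wh\theta_{j,\alpha}=\theta^{(1)}_j$ otherwise. The weighted estimators of $\mu$ and $f$ are the real trigonometric polynomials
$$
\wh\mu_\alpha=1+\sum_{j\ne0}\lambda_\alpha(j)\wh\theta_{j,\alpha}e_j\,,\qquad
\wh f_\alpha=\tfrac12\nabla\wh\mu_\alpha\,.
$$
Let $\wh\alpha$ be a minimizer over $\cA$ of the cost function
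\begin{equation}\label{O.7}
J(\alpha)=\|\wh f_\alpha\|^2+\frac1{n_2}\sum_{l=n-n_2+1}^n\dv\wh f_\alpha(y_l)+P(\alpha)\,,
\end{equation}
where the penalty is $P(\alpha)=\ell^6(1+\delta N^2)/T$. For a vector field $g$ and a real function $h$, let $\cT(g,h)$ be the pointwise projection of $g/\max(h,1/\ell)$ on the ball of radius $\ell$ in $\mathbb R^d$. Our estimator of the drift is
\begin{equation}\label{O.8}
\wh S_*=\cT(\wh f_{\wh\alpha},\wh\mu_{\wh\alpha})\,.
\end{equation}
It does not depend on $k$, $r$ or $\mu_*$.

\begin{theorem}\label{Th.1}
There exist $C$ and $T_0$, depending only on $d,k,r,\mu_*$, such that for all $T\ge T_0$, $0<\delta\le1$ and $S\in W^k_r$,
\begin{equation}\label{O.9}
\cR(\wh S_*,S)\le\Big(1+\frac C\ell\Big)\min_{\alpha\in\cA}
\Big(\E_S\|\wh f_\alpha-f\|^2+2P(\alpha)\Big)+\frac{C\ell^{2d+3}}T\,.
\end{equation}
\end{theorem}

\begin{remark}
Inequality \eqref{O.9} contains no discretization error, because the second term of \eqref{O.7} estimates $-2(\wh f_\alpha,f)$ at any step. The variance of $\wh f_\alpha$ is of order $N^d(1+\delta N^2)/T$, so the penalty is negligible as soon as $N^d\gg\ell^6$.
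\end{remark}

\section{Asymptotic efficiency on $W^k_r$}

With the variances \eqref{I.2}, define
\begin{equation}\label{E.1}
R_{T,\delta}=\min_{N>0}\Big\{rN^{-2k}+\sum_{j\ne0}v_j\big(1-(|j|/N)^k\big)_+^2\Big\}.
\end{equation}
The main result of the paper is the following.

\begin{theorem}\label{Th.2}
Let $k>1+d/2$ be an integer and $r>0$. Let $T\to\infty$, and let $\delta=\delta_T\in(0,1]$ vary arbitrarily. Then
\begin{equation}\label{E.2}
\inf_{\wh S}\sup_{S\in W^k_r}\cR(\wh S,S)\ \sim\
\sup_{S\in W^k_r}\cR(\wh S_*,S)\ \sim\ R_{T,\delta}\,,
\end{equation}
where the infimum is over all estimators based on $y_0,\dots,y_n$.
\end{theorem}

To evaluate $R_{T,\delta}$, let $\omega_d$ be the area of the unit sphere in $\mathbb R^d$, with $\omega_1=2$. Put $D=\delta T^{2/(2k+d)}$ and
$$
\gamma_m=\frac1m\big(r(2k+m)\big)^{\frac m{2k+m}}
\Big(\frac{\omega_dk}{k+m}\Big)^{\frac{2k}{2k+m}} .
$$

\begin{corollary}\label{Co.1}
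The minimax risk in \eqref{E.2} is equivalent to
\begin{enumerate}
\item[(i)] $\gamma_d\,T^{-2k/(2k+d)}$, if $D\to0$;
\item[(ii)] $\Gamma(a)\,T^{-2k/(2k+d)}$, if $D\to a\in(0,\infty)$, where
$$
\Gamma(a)=\min_{y>0}\Big\{ry^{-2k}+\omega_d\int_0^y\psi\Big(\frac{au^2}4\Big)
\Big(1-\frac{u^k}{y^k}\Big)^2u^{d-1}du\Big\}>\gamma_d\,;
$$
\item[(iii)] $\gamma_{d+2}\,(4n)^{-2k/(2k+d+2)}$, if $D\to\infty$. In particular, this holds for fixed $\delta$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{Re.1}
The value in (i) is also the minimax risk for a continuous record (see the end of Section 4.3). So discrete data are asymptotically as good as a continuous record if and only if $D\to0$. The value in (iii) is Pinsker's formula for the variances $|j|^2/(4n)$, which are those of $n$ independent observations with density $\mu$.
\end{remark}

We now let $d=1$ and allow an unknown periodic volatility. Assume that $f=\mu S=(\sigma^2\mu)'/2$ for a probability density $\mu$ on $\T$, which is again the density of $y_0$. This is the reversibility condition. Fix $0<\sigma_*\le1\le\sigma^*$. For $k\ge2$ let $\Theta^k_r$ be the set of pairs $(S,\sigma)$ which satisfy the conditions in \eqref{O.2} together with
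$$
\sigma\ge\sigma_*\,,\qquad\|\sigma^2\|_k\le\sigma^* .
$$
With the integrated variance $\varsigma=\int\sigma^2\mu$, define the normalized risk
$$
\cR^*(\wh S)=\sup_{(S,\sigma)\in\Theta^k_r}
\frac{\E_{S,\sigma}\|(\wh S-S)\mu\|^2}{\gamma_1\,(\varsigma/T)^{2k/(2k+1)}}\,.
$$

Fix an integer $p\ge1$, define $c_0,\dots,c_{p-1}$ by $\sum_hc_hx^h=\sum_{q=1}^p(1-x)^{q-1}/q$, and take as responses
$$
\zeta_l=\delta^{-1}\sum_{h=0}^{p-1}c_h\,(y_{l+h+1}-y_{l+h})\,.
$$
Let $Z_1(g)$ and $Z_2(g)$ be the averages of $\zeta_l\,g(y_l)$ over $0\le l\le n_1-p$ and over $n-n_2<l\le n-p$, respectively. Put
$$
f^\circ_\alpha=\sum_{j\ne0}\lambda_\alpha(j)Z_1(e_{-j})e_j\,,\qquad
\mu^\circ=1+\sum_{0<|j|\le1/\delta}\theta^{(1)}_je_j\,.
$$
Let $\alpha^\circ$ minimize $\|f^\circ_\alpha\|^2-2Z_2(f^\circ_\alpha)$ over $\cA$, and set $S^\circ=\cT(f^\circ_{\alpha^\circ},\mu^\circ)$.

\begin{theorem}\label{Th.3}
Let $d=1$, $2\le k\le2p$, $r>0$ and $T\to\infty$. If $\delta T^{2/(2k+1)}\to0$, then
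$$
\lim\cR^*(S^\circ)=\lim\inf_{\wh S}\cR^*(\wh S)=1\,.
$$
If instead $\delta T^{2/(2k+1)}$ stays bounded away from zero, then $\liminf\inf_{\wh S}\cR^*(\wh S)>1$.
\end{theorem}

\section{Proofs}

Let $L=\frac12\sigma^2\Delta+\langle S,\nabla\rangle$ be the generator on $\T$. It is self-adjoint in $L_2(\mu)$, whose norm we denote by $\|\cdot\|_\mu$. For a function $\varphi$ write
$$
\varphi_0=\varphi-\int\varphi\mu\,,\qquad|\varphi|_*=\|(-L)^{-1/2}\varphi_0\|_\mu\,.
$$

On $W^k_r$ the functions $\mu$, $1/\mu$ and $\sqrt\mu$ are bounded in $H^{k+1}$. The spaces $H^{k-1}$ and $H^k$ are algebras of bounded functions, since $k-1>d/2$. By the Girsanov and It\^o formulas, under \eqref{O.1} the law of $(X_t-x)_{t\le\delta}$ given $X_0=x$ has the density
\begin{equation}\label{P.1}
Z(x)=\sqrt{\frac{\mu(x+w_\delta)}{\mu(x)}}\;
\exp\Big(-\int_0^\delta U(x+w_t)\,dt\Big)
\end{equation}
with respect to the Wiener measure, where
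$$
U=\frac{\Delta\mu}{4\mu}-\frac{|\nabla\mu|^2}{8\mu^2}\,.
$$

\subsection{Estimation of the Fourier coefficients}

\begin{lemma}\label{Le.1}
Let $S\in W^k_r$. For $j\ne0$ the estimator $\theta^{(1)}_j$ is unbiased, and
\begin{equation}\label{P.2}
\Var\theta^{(1)}_j\le\Big(1+\frac C{|j|}\Big)\frac{\coth z_j}{n_1}\,.
\end{equation}
Let $A>1$ and $B_A=\{j:1/A<z_j<A\}$. Then, with $C_A$ depending also on $A$,
\begin{gather}
\Var\theta^{(2)}_j\le\frac{1+C_A\sqrt\delta}{n_1I(z_j)}\,,\qquad j\in B_A\,,\label{P.3}\\
\sum_{j\in B_A}|j|^2\,|\E_S\theta^{(2)}_j-\theta_j|^2\le C_A\delta^{k+1}.\label{P.4}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Proof of \eqref{P.2}.} Unbiasedness follows from stationarity. Let $\varphi=e_{-j}$ and $\kappa=|j|^2/2$. Let $\nu$ be the spectral measure of $\varphi_0$ for $-L$. Its total mass is at most one. By Lemma~\ref{Le.A.1}(i),
$$
n_1\Var\theta^{(1)}_j\le\int\coth(\delta x/2)\,\nu(dx)\,.
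$$
Since $\coth x$ decreases and $x\coth x$ increases, the integrand does not exceed $(1+|\kappa-x|/x)\coth z_j$. Now $(-L-\kappa)\varphi=i\langle j,S\rangle\varphi$. The Cauchy--Schwarz inequality and Lemma~\ref{Le.A.1}(ii) give
$$
\int\frac{|\kappa-x|}x\,\nu(dx)\le|\langle j,S\rangle\varphi|_*\,|\varphi|_*\le\frac C{|j|}\,.
$$

\emph{Proof of \eqref{P.3}.} Write $s=s_{z_j}(\langle j,w_\delta\rangle)$, and let $G_l$ be the $l$th summand in \eqref{O.5}. By \eqref{P.1}, $\|Z-1\|_{k-1}\le C(|w_\delta|+\delta)$. By Lemma~\ref{Le.A.2}, $|s|\le3$, $\E s=0$ and $\E|s|^2=I(z_j)$. Hence $\E_S|G_l|^2\le I(z_j)+C\sqrt\delta$, and
$$
\E_S(G_l\,|\,y_0,\dots,y_l)=(\eta e_{-j})(y_l)\,,\qquad
\eta=\E\,\bar s\,(Z-1)\,,\qquad\|\eta\|_1\le C\sqrt\delta\,.
$$
The average of the martingale differences $G_l-(\eta e_{-j})(y_l)$ has variance at most $(I(z_j)+C\sqrt\delta)/n_1$. By Lemma~\ref{Le.A.1}(i),(ii), the average of $(\eta e_{-j})(y_l)$ has variance at most $C(\delta+|j|^{-2})/n_1\le C_A\delta/n_1$. Since $I$ is bounded away from zero on $[1/A,A]$, we obtain \eqref{P.3}.

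\emph{Proof of \eqref{P.4}.} With $\Phi=\mu Z$ we have $\E_S\theta^{(2)}_j=I(z_j)^{-1}\E\,\bar s\,(\Phi,e_j)$. Consider the part of $\Phi$ which is linear in $\mu$,
$$
\Phi^{\rm lin}(x)=\frac{\mu(x)+\mu(x+w_\delta)}2-\frac14\int_0^\delta\Delta\mu(x+w_t)\,dt\,.
$$
By \eqref{A.2}, $\E\big((\Phi^{\rm lin},e_j)\,|\,w_\delta\big)=\theta_j(1+s)$. So this part contributes exactly $\theta_j$ to $\E_S\theta^{(2)}_j$.

To bound the rest, put $h_t(x)=\sqrt{\mu(x+w_t)}$ and $V(x)=\int_0^\delta U(x+w_t)\,dt$. Then $\Phi=h_0h_\delta e^{-V}$ and $\Phi-\Phi^{\rm lin}=Q_1+Q_2$, where
\begin{align*}
Q_1&=-\frac{(h_\delta-h_0)^2}2+\frac{h_0h_\delta}8\int_0^\delta\frac{|\nabla\mu|^2}{\mu^2}(\cdot+w_t)\,dt\,,\\
Q_2&=-\frac14\int_0^\delta\Big(\frac{h_0h_\delta}{h_t^2}-1\Big)\Delta\mu(\cdot+w_t)\,dt
+h_0h_\delta\,(e^{-V}-1+V)\,.
\end{align*}
We have $\|h_t-h_u\|_k\le C|w_t-w_u|$ and $\|V\|_{k-1}\le C\delta$. Therefore
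$$
\|Q_1\|_k\le C(|w_\delta|^2+\delta)\,,\qquad
\|Q_2\|_{k-1}\le C\delta\big(\max_{t\le\delta}|w_t|+\delta\big).
$$
On $B_A$ we have $|j|^2\ge4/(A\delta)$. By the Cauchy--Schwarz inequality, the sum in \eqref{P.4} is at most
$$
C_A\big(\delta^{k-1}\E\|Q_1\|_k^2+\delta^{k-2}\E\|Q_2\|^2_{k-1}\big)\le C_A\delta^{k+1}.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem~\ref{Th.1}}

Take $T_0$ so large that $\cA\ne\emptyset$, $n_2\delta\ge\max(1,T/(2\ell))$, $\mu\ge1/\ell$ and $|S|\le\ell$.

We first bound the effect of the map $\cT$. With $h^+=\max(h,1/\ell)$ we have $|h^+-\mu|\le|h-\mu|$, and
$$
h^+|\cT(g,h)-S|\le|g-h^+S|\le|g-f|+\ell\,|h-\mu|\,.
$$
Since $|\cT(g,h)-S|\le2\ell$, it follows that
\begin{equation}\label{P.5}
\|(\cT(g,h)-S)\mu\|\le\|g-f\|+3\ell\,\|h-\mu\|\,.
\end{equation}

Put $\Er(\alpha)=\|\wh f_\alpha-f\|^2$. For a vector field $g$ set
$$
M(g)=\frac1{n_2}\sum_{l=n-n_2+1}^n\dv g(y_l)-\int\mu\dv g\,.
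$$
Since $\int\mu\dv g=-2(g,f)$, we have $J(\alpha)=\Er(\alpha)-\|f\|^2+M(\wh f_\alpha)+P(\alpha)$. Fix $\alpha_0\in\cA$ and write $g_\alpha=\wh f_\alpha-\wh f_{\alpha_0}$. The definition of $\wh\alpha$ gives
\begin{equation}\label{P.6}
\Er(\wh\alpha)\le\Er(\alpha_0)+P(\alpha_0)-P(\wh\alpha)+|M(g_{\wh\alpha})|\,.
\end{equation}

We use the Bernstein inequality of Paulin \cite[Theorem 3.3]{Pa} in the following form. Let $(\xi_l)$ be a stationary reversible Markov chain with spectral gap $\gamma$. Let $\varphi$ be centered, with $|\varphi|\le b$, and suppose that its variance and its asymptotic variance along the chain are at most $v$. Then, for an absolute constant $K$ and all $x>0$,
$$
\mathbf P\Big(\Big|\frac1m\sum_{l=1}^m\varphi(\xi_l)\Big|>
K\sqrt{\frac{vx}m}+\frac{Kbx}{m\gamma}\Big)\le2e^{-x}.
$$

Condition on $y_0,\dots,y_{n_1}$. The validation sample starts at least one unit of time later. By Lemma~\ref{Le.A.1}(iii), its conditional law is at most $C$ times its stationary law. Let $\bar N$ be the larger of the parameters $N$ of $\alpha$ and $\alpha_0$, and take $\varphi=(\dv g_\alpha)_0$. By Lemma~\ref{Le.A.1} we may use
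$$
\gamma\ge c\delta\,,\qquad v\le C\|g_\alpha\|^2(\bar N^2+1/\delta)\,,\qquad
b\le C\bar N^{1+d/2}\|g_\alpha\|\le C\sqrt T\,\|g_\alpha\|\,.
$$
Take $x=2\ell$. Outside an event of probability at most $C\ell^4T^{-2}$, for all $\alpha\in\cA$,
$$
|M(g_\alpha)|\le C\ell^2\|g_\alpha\|\sqrt{\frac{1+\delta\bar N^2}T}
\le\frac{\|g_\alpha\|^2}\ell+P(\alpha)+P(\alpha_0)\,,
$$
provided $T_0$ is large enough. Since $\|g_\alpha\|^2\le2\Er(\alpha)+2\Er(\alpha_0)$, inequality \eqref{P.6} then yields
\begin{equation}\label{P.7}
(1-2/\ell)\Er(\wh\alpha)\le(1+2/\ell)\Er(\alpha_0)+2P(\alpha_0)\,.
\end{equation}

Finally, put $\Xi=\sum_{0<|j|\le\ell^2}|\theta^{(1)}_j-\theta_j|^2$. By \eqref{P.2}, $\E_S\Xi\le C\ell^{2d}/T$. By \eqref{O.6},
$$
\|\wh\mu_{\wh\alpha}-\mu\|^2\le\Xi+4\ell^{-4}\Er(\wh\alpha)\,.
$$
So \eqref{P.5} gives
$$
\|(\wh S_*-S)\mu\|^2\le(1+C/\ell)\Er(\wh\alpha)+C\ell^3\,\Xi\,.
$$
On the exceptional event the loss is at most $C\ell^2$. Taking expectations and using \eqref{P.7}, we obtain \eqref{O.9}. \qed

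\subsection{Proof of Theorem~\ref{Th.2}}

Let $N$ be the minimizer in \eqref{E.1}. Differentiating, we find
\begin{equation}\label{P.8}
\sum_{j\ne0}v_j|j|^k(N^k-|j|^k)_+=r\,,\qquad
R_{T,\delta}=\sum_{j\ne0}v_j\big(1-(|j|/N)^k\big)_+ .
\end{equation}
By Lemma~\ref{Le.A.2}, $v_j\asymp(1+\delta|j|^2)/T$. Hence $N\to\infty$ and
\begin{equation}\label{P.9}
N^{2k+d}(1+\delta N^2)\asymp T\,,\qquad
R_{T,\delta}\asymp\frac{N^d(1+\delta N^2)}T\asymp N^{-2k}.
\end{equation}
In particular, $cT^{1/(2k+d+2)}\le N\le CT^{1/(2k+d)}$.

\paragraph{Upper bound.}
For large $T$ the set $\cA$ contains $\alpha=(k,N',A)$ with $N/(1+1/\ell)\le N'\le N$, for any fixed integer $A$. By \eqref{P.9}, both $P(\alpha)$ and the last term of \eqref{O.9} are $o(R_{T,\delta})$. By \eqref{O.2} and \eqref{P.4},
\begin{equation}\label{P.10}
\E_S\|\wh f_\alpha-f\|^2\le
\Big(\sqrt r\,(N')^{-k}+C_A\delta^{(k+1)/2}\Big)^2+
\sum_{j\ne0}\lambda^2_\alpha(j)\frac{|j|^2}4\Var\wh\theta_{j,\alpha}\,,
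\end{equation}
where the term with $C_A$ is absent if $A=1$. The frequencies $|j|\le\ell^2$ contribute $o(R_{T,\delta})$ to the sum. For the others, Lemma~\ref{Le.1} and $n_1\delta\sim T$ give
\begin{align*}
\tfrac14|j|^2\Var\theta^{(1)}_j&\le(1+o(1))\,v_j\,I(z_j)\coth z_j\,,\\
\tfrac14|j|^2\Var\theta^{(2)}_j&\le(1+o(1))(1+C_A\sqrt\delta)\,v_j\,,\qquad j\in B_A\,.
\end{align*}
By Lemma~\ref{Le.A.2}, the function $I(z)\coth z$ is bounded, and
$$
\ve_A=\sup_{z\notin(1/A,A)}\big(I(z)\coth z-1\big)_+\to0\quad\mbox{as }A\to\infty\,.
$$
Passing to subsequences, it suffices to consider two cases.

Suppose that $\delta N^2$ is bounded. Then $\delta\to0$ and $\delta^{k+1}=o(N^{-2k})$. The right-hand side of \eqref{P.10} is therefore at most $(1+\ve_A+o(1))R_{T,\delta}$. Here $A$ is arbitrary.

Suppose that $\delta N^2\to\infty$, and take $A=1$. For any fixed $B>1$ there are $O(\delta^{-d/2})=o(N^d)$ frequencies with $z_j<B$, and they contribute $o(R_{T,\delta})$. So the right-hand side of \eqref{P.10} is at most $(1+\ve_B+o(1))R_{T,\delta}$. Here $B$ is arbitrary.

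In both cases Theorem~\ref{Th.1} gives $\sup_{W^k_r}\cR(\wh S_*,S)\le(1+o(1))R_{T,\delta}$.

\paragraph{Lower bound.}
Fix $\ve\in(0,1/2)$. The constants in $O(\cdot)$ below may depend on $\ve$. Let
$$
\mathcal J=\{j:\ \ve N\le|j|<N\}\,,\qquad
\phi_j=\operatorname{Re}\big((1-i)e_j\big),\qquad
\mu=1+\sum_{j\in\mathcal J}\vartheta_j\phi_j\,.
$$
The functions $\phi_j$ are orthonormal, and so are the fields $\nabla\phi_j/|j|$. In the latter system $f$ has the coefficients $\xi_j=|j|\vartheta_j/2$, and the sum in \eqref{O.2} equals $\sum|j|^{2k}\xi_j^2$.

Choose a smooth compactly supported probability density with second moment at most $1$ and Fisher information at most $1+\ve$. Such a density is obtained by smoothly truncating the Gaussian one. Let $\chi_j$ be independent variables with this density, and take as a prior
$$
\xi_j=\sqrt{(1-\ve)\tau_j}\;\chi_j\,,\qquad\tau_j=v_j\big((N/|j|)^k-1\big).
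$$
By \eqref{P.9}, $\tau_j=O(N^{-2k-d})$. Put $b=N^{1+d/2-k}$, so that $b\to0$. On the support of the prior we have $\|f\|=O(N^{-k})$ and
\begin{equation}\label{P.11}
N^2\|\mu-1\|_\infty+N\|\nabla\mu\|_\infty+\|\Delta\mu\|_\infty=O(b)\,.
\end{equation}
In particular $\|U\|_\infty=O(b)$, and $\mu\ge\mu_*$ for large $T$. By \eqref{P.8}, the sum $\sum|j|^{2k}\xi_j^2$ has mean at most $(1-\ve)r$. Its variance is $O(N^{-d})$. So the event $\Omega=\{S\in W^k_r\}$ has prior probability $1-o(1)$.

We next bound the Fisher information. Let $g_\delta$ be the density of $w_\delta$, and let $\E^{x,y}$ denote the expectation for a Brownian bridge $B$ from $x$ to $y$ on $[0,\delta]$. By \eqref{P.1}, the transition density is
$$
p(x,y)=\sqrt{\frac{\mu(y)}{\mu(x)}}\;g_\delta(y-x)\,\E^{x,y}e^{-V},\qquad
V=\int_0^\delta U(B_t)\,dt\,.
$$
Therefore
\begin{equation}\label{P.12}
\frac{\partial\ln p}{\partial\vartheta_j}
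=\frac12\Big(\frac{\phi_j(y)}{\mu(y)}-\frac{\phi_j(x)}{\mu(x)}\Big)
-\frac{\E^{x,y}\,e^{-V}\int_0^\delta\dot U(B_t)\,dt}{\E^{x,y}e^{-V}}\,,
\end{equation}
where, by \eqref{P.11},
$$
\dot U=\frac{\Delta\phi_j}{4\mu}-\frac{\phi_j\Delta\mu+\langle\nabla\mu,\nabla\phi_j\rangle}{4\mu^2}
+\frac{|\nabla\mu|^2\phi_j}{4\mu^3}=-\frac{|j|^2}4\phi_j+O(b)\,.
$$
The gradient of $\phi_j(1/\mu-1)$ is $O(b)$, and $\E^{x,y}e^{-V}=1+O(b\delta)$. By Lemma~\ref{Le.A.3}, deleting the factor $e^{-V}$ from $|j|^2\,\E^{x,y}e^{-V}\int\phi_j(B_t)\,dt$ changes it by $O(b\delta)$, and the resulting quantity is bounded by \eqref{A.1}. Comparing \eqref{P.12} with \eqref{A.2}, we get
$$
\frac{\partial\ln p}{\partial\vartheta_j}
=\operatorname{Re}\Big((1-i)\,e_j(x)\,s_{z_j}(\langle j,y-x\rangle)\Big)+O\big(b(\delta+|y-x|)\big).
$$

The joint density $\mu(x)p(x,y)$ equals $(1+O(b))\,g_\delta(y-x)$. Under $g_\delta(y-x)$, with $x$ uniform, the main term has second moment $I(z_j)$. The remainder has second moment $O(b^2\delta)$, and $\delta\le CI(z_j)$. Thus one transition carries the information $(1+O(b))I(z_j)$. The informations of the transitions add up, and $y_0$ contributes $O(1)$, whereas $nI(z_j)\ge cT$. Consequently the Fisher information of the sample for $\xi_j$ is
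$$
(1+o(1))\,\frac{4nI(z_j)}{|j|^2}=\frac{1+o(1)}{v_j}\,,
$$
uniformly in $j\in\mathcal J$ and on the support of the prior.

Given an estimator $\wh S$, let $\wh\xi_j$ be $(\wh S,\nabla\phi_j)/|j|$ truncated to the smallest interval containing the support of $\xi_j$. Put $\Lambda=\sum_{\mathcal J}(\wh\xi_j-\xi_j)^2$. The van Trees inequality \cite{GL} bounds the Bayes risk for one coordinate from below by the reciprocal of the sum of the mean sample information and the prior information. Hence
\begin{align*}
\E\Lambda&\ge\sum_{j\in\mathcal J}\Big(\frac{1+o(1)}{v_j}+\frac{1+\ve}{(1-\ve)\tau_j}\Big)^{-1}\\
&\ge\frac{1-\ve-o(1)}{1+\ve}\sum_{j\in\mathcal J}v_j\big(1-(|j|/N)^k\big)
\ge(1-C\ve-o(1))\,R_{T,\delta}\,.
\end{align*}
The last step uses \eqref{P.8} and \eqref{P.9}. By the truncation, $\Lambda=O(N^{-2k})$ everywhere, so $\E\Lambda\mathbf 1_{\Omega^c}=o(R_{T,\delta})$. Moreover,
$$
\Lambda^{1/2}\le\|\wh S-f\|\le(1+O(b))\,\|(\wh S-S)\mu\|+O(bN^{-k})\,.
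$$
It follows that $\sup_{W^k_r}\cR(\wh S,S)\ge(1-C\ve-o(1))R_{T,\delta}$, uniformly in $\wh S$. Letting $\ve\to0$ completes the proof. \qed

\medskip
For a continuous record, the Fisher information for $\xi_j$ is
$$
T|j|^{-2}\int|\nabla(\phi_j/\mu)|^2\mu+O(1)=(1+o(1))\,T\,.
$$
The same lower bound then holds with $v_j=1/T$, and it is attained by sampling finely. This justifies Remark~\ref{Re.1}.

\subsection{Proof of Corollary~\ref{Co.1}}

By \eqref{P.9}, $\delta N^2$ tends to zero, stays bounded, or tends to infinity exactly when $D$ does.

If $D\to a<\infty$, put $N=yT^{1/(2k+d)}$ in \eqref{E.1}. The sum becomes a Riemann sum, and $T^{2k/(2k+d)}R_{T,\delta}\to\Gamma(a)$, with $\psi(0)=1$. If $D\to\infty$, then $\psi(z)\sim z$ allows us to replace $v_j$ by $|j|^2/(4n)$, since the frequencies with bounded $z_j$ are negligible. It remains to use the identity
$$
\min_{y>0}\Big\{ry^{-2k}+t\,\omega_d\int_0^y\Big(1-\frac{u^k}{y^k}\Big)^2u^{m-1}du\Big\}
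=\gamma_m\,t^{2k/(2k+m)}
$$
with $m=d$ for (i) and $m=d+2$ for (iii). The strict inequality in (ii) holds because $\psi>1$ on $(0,\infty)$. \qed

\subsection{Proof of Theorem~\ref{Th.3}}

The class $\Theta^k_r$ contains all pairs $(S,1)$ with $S\in W^k_r$, and for them $\varsigma=1$. In case (iii) of Corollary~\ref{Co.1} the ratio of the risk to $T^{-2k/(2k+1)}$ tends to infinity. So both lower bounds follow from that corollary by passing to subsequences.

We prove the upper bound. The constants may now depend also on $p,\sigma_*,\sigma^*$. Since $(\sigma^2\mu)'=2f$, the function $\sigma^2\mu$ is bounded in $H^{k+1}$. Hence $\mu$ and $S$ are bounded in $H^k$, and in particular they are Lipschitz.

\emph{Bias.} By the Markov property, $\E(\zeta_l\,|\,y_l)=(F(-\delta L)S)(y_l)$, where
$$
F(x)=\frac1x\sum_{q=1}^p\frac{(1-e^{-x})^q}q\,,\qquad F(0)=1\,.
$$
The full series $\sum_{q\ge1}(1-e^{-x})^q/q$ equals $x$. Therefore
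$$
0\le1-F(x)\le(1-e^{-x})^p\le x^{k/2}.
$$
The operator $L$ is bounded from $H^{s+2}$ to $H^s$ for $0\le s\le k-2$. Hence $\|(-L)^{k/2}S\|_\mu\le C$; for odd $k$ we apply the Dirichlet form to $L^{(k-1)/2}S\in H^1$. Thus $\E Z_1(g)=\E Z_2(g)=\int gf_\delta$, where $f_\delta=\mu F(-\delta L)S$ satisfies
\begin{equation}\label{P.13}
\|f_\delta-f\|^2\le C\delta^k=o\big(T^{-2k/(2k+1)}\big).
\end{equation}

\emph{Variance.} Let $Z(g)$ be the average of $\zeta_l\,g(y_l)$ over $m$ consecutive indices, with $m\delta\ge1$. Split each increment of $X$ into its stochastic integral and its drift part.

The stochastic integrals contribute
$$
\frac1{m\delta}\sum_lH_l\int_{l\delta}^{(l+1)\delta}\sigma(X_t)\,dw_t\,,\qquad
H_l=\sum_hc_h\,g(y_{l-h})\,,
$$
where at most $2p$ of the sums $H_l$, at the ends of the block, are incomplete. The terms are orthogonal, so the variance is at most $C\|g\|^2/(m\delta)$. Let now $g=e_{-j}$. Since $\sum c_h=1$, the complete sums satisfy
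$$
|H_l|\le1+C|j|\max_{h<p}|y_{l-h}-y_l|\,.
$$
Also $\E\int_{l\delta}^{(l+1)\delta}\sigma^2(X_t)\,dt=\delta\varsigma$. So the variance is then at most $\varsigma(1+C|j|\sqrt\delta)^2/(m\delta)$.

The drift part of $\zeta_l$ is bounded. It equals $S(y_l)+\rho_l$, where $\rho_l$ depends on the path over $p$ steps and $\E\rho_l^2\le C\delta$. By Lemma~\ref{Le.A.1}(iv), its contribution to $Z(g)$ has variance at most $C\|g\|^2/(m\delta)$. For $g=e_{-j}$, parts (i), (ii) and (iv) of that lemma improve this to $C(\delta+j^{-2})/(m\delta)$. Altogether,
\begin{equation}\label{P.14}
\Var Z(g)\le\frac{C\|g\|^2}{m\delta}\,,\qquad
\Var Z(e_{-j})\le\frac\varsigma{m\delta}\Big(1+C|j|\sqrt\delta+\frac C{|j|}\Big)^2 .
\end{equation}

\emph{Selection.} Take $\alpha_0\in\cA$ with $\beta=k$ and with $N$ within a factor $1+1/\ell$ of the minimizer of \eqref{E.1} for $v_j=\varsigma/T$. Then $N\asymp T^{1/(2k+1)}$, so $N\sqrt\delta\to0$. By \eqref{P.13} and \eqref{P.14}, uniformly on $\Theta^k_r$,
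\begin{equation}\label{P.15}
\E\|f^\circ_{\alpha_0}-f\|^2\le(1+o(1))\,\gamma_1(\varsigma/T)^{2k/(2k+1)}.
\end{equation}
Put $g_\alpha=f^\circ_\alpha-f^\circ_{\alpha_0}$ and
$$
Q=\max_{\alpha\in\cA}\frac{\big(Z_2(g_\alpha)-(g_\alpha,f_\delta)\big)^2}{\|g_\alpha\|^2}\,,
$$
with $0/0=0$. By Lemma~\ref{Le.A.1}(iii) and \eqref{P.14}, $\E Q\le C\ell\,\#\cA/T\le C\ell^5/T$. Since
$$
2|Z_2(g_\alpha)-(g_\alpha,f_\delta)|\le\|g_\alpha\|^2/\ell+\ell Q\,,
$$
the definition of $\alpha^\circ$ gives, as in \eqref{P.7},
$$
(1-2/\ell)\,\|f^\circ_{\alpha^\circ}-f_\delta\|^2\le(1+2/\ell)\,\|f^\circ_{\alpha_0}-f_\delta\|^2+\ell Q\,.
$$
Together with \eqref{P.13}, this extends \eqref{P.15} to $f^\circ_{\alpha^\circ}$.

Finally, Lemma~\ref{Le.A.1} gives $\Var\theta^{(1)}_j\le C(\delta+j^{-2})/T$. Hence
$$
\ell^2\,\E\|\mu^\circ-\mu\|^2\le C\ell^2(T^{-1}+\delta^{2k})=o\big(T^{-2k/(2k+1)}\big),
$$
and \eqref{P.5} completes the proof. \qed

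\section{Numerical example}

Table 1 is computed from \eqref{I.3}. The value $\psi(z)$ is the factor by which sampling multiplies the optimal variance at a frequency with $\delta|j|^2/4=z$. The value $z\coth z$ is the corresponding factor for the empirical coefficient $\theta^{(1)}_j$ at $S=0$.

\begin{center}
{\it Table 1}\\[3mm]
\begin{tabular}{|c|c|c|c|}
\hline
$z$ & $I(z)$ & $\psi(z)$ & $z\coth z$\\
\hline
0.5 & 0.470 & 1.064 & 1.082\\
1 & 0.821 & 1.218 & 1.313\\
2 & 1.168 & 1.712 & 2.075\\
4 & 1.219 & 3.281 & 4.003\\
8 & 1.091 & 7.333 & 8.000\\
\hline
\end{tabular}
\end{center}

For $z=2$ and $z=4$, the statistic \eqref{O.5} has about $18\%$ less variance than the empirical coefficient. This is why the procedure needs the increments at the threshold. The table also shows that $I(z)$ can exceed $1$, which is the information carried by one independent observation. As for the threshold itself, when $d=1$ and $k=2$, full efficiency holds exactly when $n/T^{7/5}\to\infty$.

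\section{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{equation}{0}
\setcounter{theorem}{0}

\subsection{Bounds for the sampled process}

\begin{lemma}\label{Le.A.1}
The following statements hold uniformly on $W^k_r$ and on $\Theta^k_r$.
\begin{enumerate}
\item[(i)] The operator $-L$ has a spectral gap at least $c$, and
$$
\frac1m\Var\sum_{l=1}^m\varphi(y_l)\le
\int\big(\coth(-\delta L/2)\varphi_0\big)\,\ov{\varphi_0}\,\mu
\le\|\varphi\|_\mu^2+\frac2\delta|\varphi|_*^2 .
$$
\item[(ii)] We have $|\eta e_j|_*\le C\|\eta\|_1/|j|$ for $j\ne0$, and $|\dv g|_*\le C\|g\|$.
\item[(iii)] For $t\ge1$, the transition density of $X$ on $\T$ is at most $C\mu$.
\item[(iv)] Let $(\Psi_l)$ be the stationary sequence given by a fixed periodic functional of the path on $[l\delta,(l+p)\delta]$. Then $m^{-1}\Var\sum_{l=1}^m\Psi_l\le C\,\E|\Psi_0|^2/\delta$.
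\end{enumerate}
\end{lemma}

\begin{proof}
The Dirichlet form is $\mathcal E(h)=\frac12\int\sigma^2|\nabla h|^2\mu$. The functions $\mu$ and $\sigma$ are bounded above and away from zero, so the gap follows from the Poincar\'e inequality on $\T$. Let $\nu$ be the spectral measure of $\varphi_0$ for $-L$. The covariance at lag $l$ is $\int e^{-|l|\delta x}\nu(dx)\ge0$. Summing over $l\in\mathbb Z$ and using $\coth x\le1+1/x$ proves (i).

For (ii), note that $|\varphi|_*$ is the supremum of $|\int\varphi h\mu|$ over all $h$ with $\int h\mu=0$ and $\mathcal E(h)\le1$. For such $h$ we have $\|h\mu\|_1\le C$, because $\mu$ is Lipschitz. One integration by parts gives each of the two bounds.

On $W^k_r$, statement (iii) follows from \eqref{P.1} with $\delta=1$ and the semigroup property. For $d=1$, the spectral theorem and the Sobolev embedding give
$$
\|e^{L/2}h\|_\infty\le C\|e^{L/2}h\|_1\le C\|h\|_\mu\,.
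$$
By self-adjointness, $e^L$ is then bounded from $L_1(\mu)$ to $L_\infty$, which gives (iii).

Finally, for $l\ge p$ the Markov property and the gap give
$$
|\operatorname{Cov}(\Psi_0,\Psi_l)|\le e^{-c(l-p)\delta}\,\E|\Psi_0|^2 ,
$$
and (iv) follows by summation.
\end{proof}

\subsection{Properties of the Brownian bridge}

For a Brownian bridge $B$ of any duration $\tau$, with any endpoints,
\begin{equation}\label{A.1}
\Big|\E\int_0^\tau e_j(B_t)\,dt\Big|\le\int_0^\tau e^{-|j|^2t(\tau-t)/(2\tau)}\,dt\le\frac8{|j|^2}\,.
\end{equation}

\begin{lemma}\label{Le.A.2}
Let $j\ne0$, $z=z_j$ and $s=s_z(\langle j,w_\delta\rangle)$. Then
\begin{equation}\label{A.2}
s=\E\Big(\frac{e_j(w_\delta)-1}2+\frac{|j|^2}4\int_0^\delta e_j(w_t)\,dt\ \Big|\ w_\delta\Big),
\end{equation}
and $|s|\le3$, $\E s=0$, $\E|s|^2=I(z)$. Moreover, $0<I(z)<z$, $I(z)\sim z$ as $z\to0$, and $I(z)\to1$ as $z\to\infty$.
\end{lemma}

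\begin{proof}
Put $u=\langle j,w_\delta\rangle$, a centered Gaussian variable with variance $4z$. For $0\le t\le1$ we have $\E(e_j(w_{t\delta})\,|\,w_\delta)=e^{itu-2zt(1-t)}$, which gives \eqref{A.2}. It\^o's formula then yields $\E s=0$, and \eqref{A.1} yields $|s|\le3$.

We can write
$$
e^{-iu/2}s=i\sin(u/2)+z\int_0^1e^{i(t-1/2)u-2zt(1-t)}\,dt\,,
$$
and the last integral is real by symmetry. Therefore
\begin{equation}\label{A.3}
\E|s|^2=\frac{1-e^{-2z}}2+z^2\int_0^1\!\!\int_0^1e^{-2z(t+t'-2tt')}\,dt\,dt' .
\end{equation}
Since $2(t+t'-2tt')=1-(1-2t)(1-2t')$, the double integral equals
$$
e^{-z}\int_0^1\!\!\int_0^1\cosh(zxx')\,dx\,dx'=\frac{e^{-z}}z\int_0^z\frac{\sinh t}t\,dt\,.
$$
This proves $\E|s|^2=I(z)$. If $t+t'-2tt'$ is replaced in \eqref{A.3} by the smaller quantity $|t-t'|$, the right-hand side becomes exactly $z$. Hence $I(z)<z$. The two limits follow from \eqref{I.3}, because the integral there is equivalent to $z$ at zero and to $e^z/(2z)$ at infinity.
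\end{proof}

The next estimate keeps the full gain $|j|^{-2}$ of \eqref{A.1} in the presence of a bounded potential.

\begin{lemma}\label{Le.A.3}
Let $B$ be a Brownian bridge on $[0,\delta]$ and $V=\int_0^\delta U(B_t)\,dt$, where $\delta\|U\|_\infty\le1$. Then
$$
\Big|\E\,(e^{-V}-1)\int_0^\delta e_j(B_t)\,dt\Big|\le\frac{C\delta\|U\|_\infty}{|j|^2}\,.
$$
\end{lemma}

\begin{proof}
Expand
$$
e^{-V}-1=\sum_{m\ge1}(-1)^m\int_{0<t_1<\dots<t_m<\delta}U(B_{t_1})\cdots U(B_{t_m})\,dt_1\cdots dt_m\,.
$$
Given $B_{t_1},\dots,B_{t_m}$, the path consists of $m+1$ Brownian bridges. By \eqref{A.1}, the conditional expectation of $\int_0^\delta e_j(B_t)\,dt$ has modulus at most $8(m+1)/|j|^2$. So the left-hand side does not exceed
$$
\frac8{|j|^2}\sum_{m\ge1}\frac{(m+1)(\delta\|U\|_\infty)^m}{m!}\,.\qedhere
$$
\end{proof}

\end{document}
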